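# Exact surface penalization of self-interpenetration in nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Ciarlet–Nečas condition is equivalent to the vanishing of one nonnegative functional of the boundary values: a double surface integral with the Newtonian kernel, minus the enclosed volume. This holds for all orientation preserving maps in $W^{1,p}$, $p>d$, on every bounded Lipschitz domain. Under Ball's integrability condition for the inverse gradient, a fractional power of this functional is an exact penalty. For a finite weight, there are no self-penetrating steady states below a given energy, and the local and global minimizers are those of the constrained problem. For all polyconvex energies with coercivity exponent $p>d$, a smoothed version gives a convergent piecewise affine finite element method for self-contact. No higher order terms or local constraints are needed.

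## 1. Introduction

This article takes up the question, pursued by Krömer and Valdman in [15, 16], of how to compute steady states and energy minimizers of elastic bodies in frictionless self-contact. For an orientation preserving deformation $y\in W^{1,p}(\Omega;\mathbb R^d)$, $p>d$, the standard way to exclude interpenetration is the Ciarlet–Nečas condition

$$\int_\Omega \det\nabla y\,dx\le |y(\Omega)|. \tag{1.1}$$

Coercive polyconvex energies attain their minimum under this constraint [2, 8]. The difference of its two sides can serve as a penalty [19], but this requires the volume of the image set.

To lower the cost, [16] uses a double integral over $\partial\Omega$. Its convergence is proved for uniformly locally bi-Lipschitz deformations, obtained from a constraint or a second gradient term, on domains without holes. Classical nonlinear elasticity is left open there, and the authors doubt that the volume penalty has any boundary version.

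Krömer and Reiter [14] treat the energy density $|F|^p+(\det F)^{-q}$ with a singular repulsive term, without discretization. They need $d(d-1)/p+(d-1)/q<1$, and their boundary variants again exclude holes. In all these works, the constrained problem is recovered only in a limit, and the results concern global minimizers.

We show that the volume penalty does have a boundary version. Let $\nu_y=(\operatorname{cof}\nabla y)n$ be the oriented area element of the deformed boundary. For $d=3$ and piecewise affine $y$, our functional is

$$S(y)=\frac1{4\pi}\int_{\partial\Omega}\int_{\partial\Omega}\frac{\nu_y(x)\cdot\nu_y(\tilde x)}{|y(x)-y(\tilde x)|}\,d\mathcal H^2(\tilde x)\,d\mathcal H^2(x)-\frac13\int_{\partial\Omega}y\cdot\nu_y\,d\mathcal H^2 . \tag{1.2}$$

It equals $\int w(w-1)\,dz$, where $w$ is the degree of $y$. Since $w$ is an integer, $S\ge0$. For orientation preserving maps, $S=0$ is exactly (1.1), see Theorem 1.

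Our main result, Theorem 10, removes the limit from the penalty method. Suppose that the energy controls $|(\nabla y)^{-1}|^r\det\nabla y$ for some $r>d$, as in Ball's invertibility theorem [3]. Then, under a standard condition on inner variations,

$$\lambda S^\gamma,\qquad \gamma=\frac{r-d}{d(r-1)},$$

is an *exact* penalty for finite $\lambda$. This applies to local minimizers as well as global ones, and it excludes tangled steady states. The proof rests on a quantitative invertibility theorem (Theorem 4). That theorem also yields an explicit projection onto (1.1), for deformations with small overlap (Proposition 9).

Theorem 12 treats finite elements for all polyconvex energies with $p>d$ and mixed boundary conditions. Here one has to allow for the Lavrentiev phenomenon [1, 10]. The recently announced solution of the Ball–Evans problem for $d=3$ [20] gives convergence in $W^{1,p}$, which by itself does not control a singular energy. We instead relax the energy at the discrete level, in the spirit of Ball and Knowles [5] and Li [17]. The new point is that self-contact then requires only one smooth scalar inequality for the boundary nodes. Section 4 collects formulas for an implementation. We report no simulations.

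Several ingredients are known. Boundary formulas for $\int w^2$ go back to Banchoff and Pohl [6], and kernel norms of oriented surfaces are used in shape matching [22]. The relation between (1.1) and the degree is discussed in [13], and overlap volumes appear in computational contact mechanics [12]. We push functions forward by a noninjective map as in [3], use inward variations as in [21] and shrink the domain as in [14, 16]. The passage from an error bound to an exact penalty is a classical principle [9].

## 2. A surface term equivalent to the Ciarlet–Nečas condition

Throughout, $d\ge2$, $p>d$, and $\Omega\subset\mathbb R^d$ is bounded and open with Lipschitz boundary and outer normal $n$. Maps in $W^{1,p}=W^{1,p}(\Omega;\mathbb R^d)$ are taken to be continuous on $\overline\Omega$. Matrices carry the operator norm.

We use the area formula [18]: for $y\in W^{1,p}$ and Borel functions $\varphi\geq 0$,

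$$\int_\Omega\varphi\,|\det\nabla y|\,dx=\int_{\mathbb R^d}\sum_{x\in\Omega,\ y(x)=z}\varphi(x)\,dz. \tag{2.1}$$

In particular, the multiplicity and the degree,

$$N_y(z):=\#\{x\in\Omega\mid y(x)=z\},\qquad w_y(z):=\sum_{x\in\Omega,\ y(x)=z}\operatorname{sign}\det\nabla y(x),$$

are integer-valued functions in $L^1(\mathbb R^d)$ with bounded support.

Let $G_\delta(z):=(2\pi\delta^2)^{-d/2}e^{-|z|^2/2\delta^2}$. Let $\Phi$ be the fundamental solution of $-\Delta$, and put $K_\delta:=\Phi*G_\delta$. Then $K_\delta$ is smooth and $-\Delta K_\delta=G_\delta$. For $d=3$,

$$K_\delta(z)=\frac{\operatorname{erf}\big(|z|/\sqrt2\,\delta\big)}{4\pi|z|}.$$

For Lipschitz $y$, the vector $\nu_y=(\operatorname{cof}\nabla y)n$ involves only tangential derivatives, and we define

$$S_\delta(y):=\int_{\partial\Omega}\int_{\partial\Omega}K_\delta\big(y(x)-y(\tilde x)\big)\,\nu_y(x)\cdot\nu_y(\tilde x)\,d\mathcal H^{d-1}d\mathcal H^{d-1}-\frac1d\int_{\partial\Omega}y\cdot\nu_y\,d\mathcal H^{d-1}. \tag{2.2}$$

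### 2.1. Analytic properties of the surface term

**Theorem 1** (Boundary form of the Ciarlet–Nečas condition).

(i) *$S_\delta$ has a unique continuous extension to $W^{1,p}$, given by*

$$S_\delta(y)=\int_{\mathbb R^d}w_y\,(G_\delta*w_y)\,dz-\int_{\mathbb R^d}w_y\,dz. \tag{2.3}$$

*It is sequentially weakly continuous. Both $w_y$ and $S_\delta(y)$ depend only on $y|_{\partial\Omega}$.*

(ii) *As $\delta$ decreases to $0$, $S_\delta(y)$ increases to*

$$S(y):=\int_{\mathbb R^d}w_y(w_y-1)\,dz\in[0,\infty].$$

(iii) *If $\det\nabla y>0$ a.e., then*

$$S(y)=\int_{\mathbb R^d}N_y(N_y-1)\,dz\ \ge\ 2\Big(\int_\Omega\det\nabla y\,dx-|y(\Omega)|\Big),$$

*and $S(y)=0$ if and only if (1.1) holds.*

(iv) *If $\det\nabla y>0$ a.e. and (1.1) holds, there is $c_y>0$ such that $S_\delta(y)\le-c_y\delta$ for $0<\delta\le1$.*

**Proof.** (i) For Lipschitz $y$ and a smooth vector field $v$, Stokes' theorem gives

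$$\int_{\partial\Omega}v(y)\cdot\nu_y\,d\mathcal H^{d-1}=\int_\Omega(\operatorname{div}v)(y)\det\nabla y\,dx. \tag{2.4}$$

With $v(z)=z/d$, this identifies the last term in (2.2). For the double integral, apply (2.4) once in each variable and use

$$\sum_i\partial_{z_i}\partial_{\tilde z_i}K_\delta(z-\tilde z)=G_\delta(z-\tilde z).$$

We obtain

$$S_\delta(y)=\int_\Omega\int_\Omega G_\delta\big(y(x)-y(\tilde x)\big)\det\nabla y(x)\det\nabla y(\tilde x)\,dx\,d\tilde x-\int_\Omega\det\nabla y\,dx. \tag{2.5}$$

This expression is defined on all of $W^{1,p}$ and equals (2.3) by (2.1).

If $y_k\rightharpoonup y$ in $W^{1,p}$, then $y_k\to y$ uniformly and $\det\nabla y_k\rightharpoonup\det\nabla y$ in $L^{p/d}$ [2]. Continuous kernels on $\overline\Omega\times\overline\Omega$ are uniform limits of sums of products, so (2.5) passes to the limit. The extension is unique because Lipschitz maps are dense.

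Every smooth function $\varphi$ is the divergence of a smooth field. By (2.4),

$$\int_{\mathbb R^d}\varphi\,w_y\,dz=\int_\Omega\varphi(y)\det\nabla y\,dx$$

is unchanged if we add an element of $C_c^\infty(\Omega;\mathbb R^d)$ to a smooth $y$. By density, $w_y=w_{\tilde y}$ a.e. whenever $y-\tilde y\in W_0^{1,p}$.

(ii) The first term in (2.3) equals

$$(2\pi)^{-d}\int_{\mathbb R^d}e^{-\delta^2|\xi|^2/2}\,|\hat w_y(\xi)|^2\,d\xi, \tag{2.6}$$

which increases to $\int w_y^2\,dz$. Moreover, $k(k-1)\ge0$ for all $k\in\mathbb Z$.

(iii) Now $w_y=N_y$ a.e., and (2.1) gives

$$\int_\Omega\det\nabla y\,dx-|y(\Omega)|=\int_{\mathbb R^d}(N_y-1)^+\,dz.$$

For integers $k\geq0$ we have $k(k-1)\ge2(k-1)^+$, and both sides vanish precisely for $k\le1$.

(iv) Here $w=w_y$ is the indicator function of a set $A$ of positive measure and diameter at most $R$, say. Hence

$$-S_\delta(y)=\frac12\int_{\mathbb R^d}G_\delta(\xi)\,\|w(\cdot+\xi)-w\|_{L^1}\,d\xi .$$

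For $0<|\xi|\le R$, choose an integer $k$ with $R/|\xi|<k\le2R/|\xi|$. Then $A$ and $A+k\xi$ are disjoint, so the triangle inequality gives $2|A|\le k\|w(\cdot+\xi)-w\|_{L^1}$. Thus $\|w(\cdot+\xi)-w\|_{L^1}\ge|A||\xi|/R$, and the assertion follows by integration. ∎

**Remark 2.** Let $y$ be piecewise affine on a polyhedral boundary. Every face with $\nu_y\ne0$ is mapped nondegenerately. Since $|K_\delta|\le C(1+|\Phi|)$ on bounded sets, dominated convergence allows us to replace $K_\delta$ by $\Phi$ in the limit. This gives (1.2).

It is observed in [16] that the boundary analogue of (1.1), which compares surface areas, misses generic self-intersections. The functional $S$ avoids this problem because it uses the orientation of the surface and a kernel of long range.

### 2.2. From a small surface term to invertibility away from the boundary

Fix $r>d$ and put

$$\theta:=1-\frac1r,\qquad\beta:=\frac1d-\frac1r,\qquad\gamma:=\frac\beta\theta=\frac{r-d}{d(r-1)}.$$

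In this subsection, $y\in W^{1,p}$ satisfies $\det\nabla y>0$ a.e., $S(y)<\infty$ and $D(\Omega)<\infty$, where

$$D(A):=\int_A|(\nabla y)^{-1}|^r\det\nabla y\,dx .$$

For $t\ge0$, let $\Omega_t:=\{x\in\Omega\mid\operatorname{dist}(x,\partial\Omega)>t\}$ and

$$N_t(z):=\#\{x\in\Omega_t\mid y(x)=z\},\qquad\sigma(t):=\int_{\mathbb R^d}N_t(N_t-1)\,dz.$$

The function $\sigma$ is nonincreasing, $\sigma(0)=S(y)$, and $\sigma(t)=0$ for large $t$. It is also continuous. Indeed, the level sets of the distance function are null sets, so $t\mapsto N_t$ is continuous in $L^1$ by (2.1), and $N_t\le N_y\in L^2$.

The following estimate says that removing a layer reduces the overlap by a definite amount, unless the layer is strongly compressed.

**Lemma 3.** *For $0\le s<t$, with a constant $C$ depending only on $d$,*

$$(t-s)\,\sigma(t)^{\frac{d-1}d}\le C\,\big(\sigma(s)-\sigma(t)\big)^{\theta}\,D(\Omega_s\setminus\Omega_t)^{1-\theta}. \tag{2.7}$$

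**Proof.** Define

$$\psi(x):=\min\Big\{1,\frac{(\operatorname{dist}(x,\partial\Omega)-s)^+}{t-s}\Big\},\qquad u(z):=\sum_{x\in\Omega,\ y(x)=z}\psi(x).$$

Then $N_t\le u\le N_s$, and $u\in L^1(\mathbb R^d)$ has bounded support.

Since $\psi$ is Lipschitz and vanishes on $\partial\Omega$, the Piola identity gives

$$\int_\Omega\psi\,(\operatorname{div}v)(y)\det\nabla y\,dx=-\int_\Omega v(y)\cdot(\operatorname{cof}\nabla y)\nabla\psi\,dx$$

for all $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. This holds first for smooth $y$, and then in $W^{1,p}$ by density. Transforming both sides with (2.1), we see that $u\in W^{1,1}(\mathbb R^d)$ and

$$\nabla u(z)=\sum_{y(x)=z}(\nabla y(x))^{-\top}\nabla\psi(x).$$

Here $|\nabla\psi|\le(t-s)^{-1}$, and $\nabla\psi=0$ a.e. outside $A:=\Omega_s\setminus\Omega_t$.

Let $g(a):=((a-1)^+)^{1+\theta}$. We apply the Sobolev inequality in $W^{1,1}(\mathbb R^d)$ to $\min\{g(u),k\}$ and let $k\to\infty$. Using $u\le N_s$, (2.1) and Hölder's inequality, we get

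$$\begin{aligned}\|g(u)\|_{L^{d/(d-1)}}&\le C\int_{\mathbb R^d}\big((u-1)^+\big)^\theta|\nabla u|\,dz\\&\le\frac C{t-s}\int_A\big(N_s(y)-1\big)^\theta\,|(\nabla y)^{-1}|\det\nabla y\,dx\\&\le\frac C{t-s}\Big(\int_A\big(N_s(y)-1\big)\det\nabla y\,dx\Big)^\theta D(A)^{1-\theta}.\end{aligned}$$

The last integral in parentheses equals

$$\int_{\mathbb R^d}(N_s-N_t)(N_s-1)\,dz\le\int_{\mathbb R^d}(N_s-N_t)(N_s+N_t-1)\,dz=\sigma(s)-\sigma(t).$$

On the other hand, $(1+\theta)\frac d{d-1}\ge2$, and $N_t\le u$ is an integer. Therefore

$$g(u)^{\frac d{d-1}}\ge\big((N_t-1)^+\big)^2\ge\tfrac12N_t(N_t-1).$$

These three estimates give (2.7). ∎

**Theorem 4** (Depth of self-penetration). *There is $t_*\ge0$ such that $y$ is a.e. injective on $\Omega_{t_*}$, that is, $\sigma(t_*)=0$, and*

$$t_*\le C(d,r)\,S(y)^{\beta}\,D(\Omega\setminus\Omega_{t_*})^{1/r}. \tag{2.8}$$

**Proof.** If $S(y)=0$, take $t_*=0$. Otherwise, let $t_k$ be the smallest $t$ with $\sigma(t)=2^{-k}S(y)$. The sequence $(t_k)$ starts at $t_0=0$ and increases to a finite limit $t_*$ with $\sigma(t_*)=0$. Since $\theta-\frac{d-1}d=\beta>0$, Lemma 3 yields

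$$t_{k+1}-t_k\le C\big(2^{-k-1}S(y)\big)^\beta D(\Omega\setminus\Omega_{t_*})^{1/r}.$$

Summing over $k$ proves (2.8). ∎

**Example 5** (The exponent is optimal). Let $a>1$. On the cone $\{|x'|<x_d,\ |x|<1\}$, consider

$$y(x)=|x|^{a-1}x-\rho e_d,\qquad\rho>0\text{ small}.$$

Let $\Omega$ consist of this cone and a distant mirror copy, which is mapped symmetrically onto the mirror image of the first image. The two tips overlap in a double cone, so $S(y)=c\rho^d$.

The origin has two preimages at depth $\rho^{1/a}/\sqrt2$, and $y$ is a local diffeomorphism near both. Hence $t_*\ge c\,S(y)^{1/(ad)}$. The integral $D(\Omega)$ is independent of $\rho$, and it is finite if $(a-1)(r-d)<d$.

Letting $a\uparrow r/(r-d)$ shows that $\beta$ cannot be increased in (2.8). For $r\le d$, every $a$ is admissible, so no such estimate holds with any positive exponent.

## 3. Exactness and convergence of the penalized energies

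We consider the energies

$$E(y):=\int_\Omega W(\nabla y)\,dx,\qquad J(y):=E(y)+\int_\Omega f_1(x,y)\,dx+\int_{\partial\Omega}f_2(x,y)\,d\mathcal H^{d-1}.$$

The density $W:\mathbb R^{d\times d}\to[1,\infty]$ is lower semicontinuous and finite at the identity, and $W(F)=\infty$ if $\det F\le0$. The lower bound $1$ is only a normalization.

The functions $f_1,f_2$ are measurable in $x$, integrable for $y=0$ and uniformly Lipschitz in $y$. This includes bounded body and surface forces.

### 3.1. Auxiliary results: domain shrinking

We need a quantitative form of the shrinking maps of [14, 16]. By [11, Lemma 1.5.1.9], there is $V\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $V\cdot n\le-c_0<0$ a.e. on $\partial\Omega$. Let $\Psi_t$ be its flow.

**Lemma 6.** *There are $c_*,C,\bar t>0$ such that the following holds for $0<t\le\bar t$.*

(a) *$\Psi_t(\overline\Omega)\subset\Omega_{c_*t}$, $\ \|\Psi_t-\mathrm{id}\|_{C^1}\le Ct$ and $|\Omega\setminus\Psi_t(\Omega)|\le Ct$.*

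(b) *For $y\in W^{1,p}$,*

$$\|y\circ\Psi_t-y\|_{L^1(\Omega)}\le Ct\int_\Omega|\nabla y|\,dx,\qquad\|y\circ\Psi_t-y\|_{L^1(\partial\Omega)}\le C\int_{\Omega\setminus\Psi_t(\Omega)}|\nabla y|\,dx.$$

(c) *If $y_k\to y$ in $W^{1,p}$ and $t_k\to0^+$, then $y_k\circ\Psi_{t_k}\to y$ in $W^{1,p}$.*

**Proof.** (a) If a smooth field $X$ satisfies $X\cdot n\le0$ a.e., then $X\cdot\nabla\mathbf 1_\Omega\ge0$ as a distribution. Its forward flow therefore maps $\overline\Omega$ into itself. This applies to $X=V+\xi$ for every constant vector with $|\xi|\le c_0$.

Starting at $x\in\overline\Omega$, this flow reaches $\Psi_t(x)+t\xi+O(t^2)$ at time $t$. By Brouwer's theorem, these points cover the ball of radius $c_0t/2$ around $\Psi_t(x)$ if $t$ is small. This proves the inclusion. The other two bounds follow from the smoothness of $V$.

(b) It suffices to treat smooth $y$ and to integrate along flow lines. For the second bound, observe that $(x,s)\mapsto\Psi_s(x)$ maps $\partial\Omega\times(0,t)$ injectively into $\Omega\setminus\Psi_t(\Omega)$, by (a) and the group property. Its Jacobian is $|V\cdot n|\det\nabla\Psi_s$, which is bounded from below.

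(c) The composition operators are uniformly bounded on $W^{1,p}$, and they converge to the identity on smooth maps. ∎

### 3.2. Exact penalization in nonlinear elasticity

In this subsection we assume, for some $r>d$ and $c,C>0$, that

$$W(F)\ge c\big(|F|^p+|F^{-1}|^r\det F\big)\qquad\text{if }\det F>0, \tag{3.1}$$

$$W(FA)\le(1+C|A-I|)\,W(F)\qquad\text{if }|A-I|\le c. \tag{3.2}$$

No convexity is required. Constants below depend only on $\Omega$, on the exponents and constants in (3.1) and (3.2), and on the Lipschitz constants of $f_1,f_2$.

**Remark 7.** Condition (3.2) follows from the bound $|F^\top DW(F)|\le C\,W(F)$, which is the usual hypothesis for inner variations [4]. By Young's inequality, both conditions hold for

$$W(F)=1+|F|^p+|\operatorname{cof}F|^s+(\det F)^{-q}\qquad\text{if}\quad\frac ds+\frac{d-1}q<1.$$

Without the cofactor term, one can take $s=p/(d-1)$. This gives the range of exponents in [14].

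The next lemma records that shrinking also discards the energy of the boundary layer. This gain will compensate for the factor $D$ in (2.7).

**Lemma 8.** *If $E(y)<\infty$ and $t>0$ is below a fixed constant, then*

$$J(y\circ\Psi_t)\le J(y)-\frac12\int_{\Omega\setminus\Omega_{c_*t}}W(\nabla y)\,dx+C_1tE(y),\qquad S(y\circ\Psi_t)\le\sigma(c_*t). \tag{3.3}$$

**Proof.** Put $B:=\Omega\setminus\Psi_t(\Omega)$. By (3.2) and a change of variables,

$$E(y\circ\Psi_t)\le(1+Ct)\int_{\Psi_t(\Omega)}W(\nabla y)\,dx\le E(y)-\int_BW(\nabla y)\,dx+CtE(y).$$

By Lemma 6(b) and Young's inequality, the load terms change by at most

$$Ct\int_\Omega|\nabla y|\,dx+C\int_B|\nabla y|\,dx\le CtE(y)+\frac12\int_BW(\nabla y)\,dx+C|B|.$$

Since $|B|\le Ct$, $E(y)\ge|\Omega|$ and $B\supset\Omega\setminus\Omega_{c_*t}$, the first inequality follows. The second holds because $N_{y\circ\Psi_t}\le N_{c_*t}$. ∎

**Proposition 9** (Projection onto the constraint). *There are $\varepsilon_0,C,\Lambda_0>0$ with the following property. If $E(y)<\infty$ and $S(y)^\beta E(y)^{1/r}\le\varepsilon_0$, then for some $t\in[0,\,C S(y)^\beta E(y)^{1/r}]$, the map $y\circ\Psi_t$ satisfies (1.1) and*

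$$J(y\circ\Psi_t)\le J(y)+\Lambda_0E(y)^{1/\theta}S(y)^\gamma. \tag{3.4}$$

**Proof.** Take $t_*$ from Theorem 4, and put $t:=t_*/c_*$ and $e:=\int_{\Omega\setminus\Omega_{t_*}}W(\nabla y)\,dx$. By (2.8) and (3.1),

$$t\le CS(y)^\beta e^{1/r}\le C\varepsilon_0.$$

For small $\varepsilon_0$, Lemma 8 applies. It gives $S(y\circ\Psi_t)=0$ and

$$J(y\circ\Psi_t)\le J(y)-\tfrac12e+CE(y)S(y)^\beta e^{1/r}.$$

Young's inequality with exponents $r$ and $1/\theta$ yields (3.4). ∎

We now study the unconstrained functional

$$I_\lambda(y):=J(y)+\lambda S(y)^\gamma,\qquad y\in W^{1,p}.$$

Call $y$ a *steady state* of a functional $I$ if $I(y)<\infty$ and

$$\limsup_{t\to0^+}\frac{I(y\circ\Psi_t)-I(y)}t\ge0 .$$

This is a weak requirement, since it tests only one inner variation. Local minimality always refers to the norm of $W^{1,p}$. By Lemma 6(c), local minimizers of finite energy are steady states.

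**Theorem 10** (Exact penalization). *Assume (3.1) and (3.2). There is a constant $\Lambda$ such that the following holds whenever $I_\lambda(y)<\infty$ and $\lambda>\Lambda E(y)^{r/(r-1)}$.*

(i) *If $y$ violates (1.1), then*

$$I_\lambda(y\circ\Psi_t)\le I_\lambda(y)-tE(y)\qquad\text{for all sufficiently small }t>0.$$

*In particular, if $y$ is a steady state of $I_\lambda$, then it satisfies (1.1).*

(ii) *The map $y$ is a local minimizer of $I_\lambda$ if and only if it satisfies (1.1) and is a local minimizer of $J$ subject to (1.1).*

*Moreover, suppose that $J\ge aE-b$ for some $a,b>0$.*

(iii) *There is $\lambda_0<\infty$ such that for all $\lambda\ge\lambda_0$, the functional $I_\lambda$ has the same infimum and the same global minimizers as $J$ subject to (1.1).*

**Proof.** (i) Write $S=S(y)>0$ and

$$\Delta:=S-\sigma(c_*t),\qquad e:=\int_{\Omega\setminus\Omega_{c_*t}}W(\nabla y)\,dx.$$

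For small $t$ we have $\sigma(c_*t)\ge S/2$. Lemma 3 with $s=0$ and (3.1) then give

$$\Delta^\theta e^{1-\theta}\ge c\,t\,S^{\frac{d-1}d}. \tag{3.5}$$

By concavity, $S^\gamma-\sigma(c_*t)^\gamma\ge\gamma S^{\gamma-1}\Delta$. The exponent $\gamma$ was chosen so that $(\gamma-1)\theta=-\frac{d-1}d$. Since $A+B\ge A^\theta B^{1-\theta}$ for $A,B\ge0$, we obtain

$$\lambda\big(S^\gamma-\sigma(c_*t)^\gamma\big)+\tfrac12e\ \ge\ c\,\lambda^\theta S^{-\frac{d-1}d}\Delta^\theta e^{1-\theta}\ \ge\ c_2\lambda^\theta t,$$

with $c_2>0$ independent of $y$. Together with (3.3), this gives

$$I_\lambda(y\circ\Psi_t)\le I_\lambda(y)-\big(c_2\lambda^\theta-C_1E(y)\big)t .$$

It remains to choose $\Lambda\ge\Lambda_0$ with $c_2\Lambda^\theta\ge C_1+1$.

(ii) A local minimizer of $I_\lambda$ satisfies (1.1) by (i). Since $I_\lambda=J$ on maps satisfying (1.1), it is a constrained local minimizer.

Conversely, let $y$ be a constrained local minimizer. Suppose that $y_k\to y$ in $W^{1,p}$ with $I_\lambda(y_k)<I_\lambda(y)=J(y)$. The load terms are continuous, so

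$$E(y_k)+\lambda S(y_k)^\gamma\le E(y)+o(1).$$

Fatou's lemma gives $\liminf E(y_k)\ge E(y)$. Hence $E(y_k)\to E(y)$ and $S(y_k)\to0$.

For large $k$, Proposition 9 provides $t_k\to0$ such that $y_k\circ\Psi_{t_k}$ satisfies (1.1) and

$$J(y_k\circ\Psi_{t_k})\le I_\lambda(y_k)<J(y).$$

These maps converge to $y$ by Lemma 6(c), which is a contradiction.

(iii) Let $\mu$ be the constrained infimum. It is finite because the identity is admissible. Suppose that $I_\lambda(y)\le\mu$. Then

$$E(y)\le M:=\frac{\mu+b}a,\qquad\lambda S(y)^\gamma\le\mu+b.$$

Choose $\lambda_0>\Lambda M^{1/\theta}$ so large that Proposition 9 applies to all such $y$ when $\lambda\ge\lambda_0$. If $S(y)>0$, it produces a map $\tilde y$ satisfying (1.1) with $J(\tilde y)<I_\lambda(y)\le\mu$, which is impossible. Thus $I_\lambda(y)\le\mu$ forces $S(y)=0$ and $J(y)=\mu$. ∎

Without the fractional power, the same argument gives explicit rates.

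**Corollary 11.** *Assume (3.1) and (3.2). Every steady state $y$ of $J+\lambda S$ satisfies*

$$S(y)\le C\big(E(y)\,\lambda^{-\theta}\big)^{\frac d{d-1}}.$$

*In the situation of Theorem 10(iii), the constrained infimum $\mu$ satisfies*

$$0\le\mu-\inf(J+\lambda S)\le C(\lambda_0)\,\lambda^{-\gamma/(1-\gamma)}.$$

**Proof.** If $S=S(y)>0$, then (3.5) gives $\lambda\Delta+\frac12e\ge c\lambda^\theta S^{(d-1)/d}t$ for small $t$. By (3.3), a steady state must therefore satisfy $c\lambda^\theta S^{(d-1)/d}\le C_1E(y)$.

For the second claim, use $J\ge\mu-\lambda_0S^\gamma$ and minimize $\lambda s-\lambda_0s^\gamma$ over $s\ge0$. ∎

### 3.3. Finite elements for polyconvex energies

We now drop (3.1) and (3.2). Let $m(F)$ be the vector of all minors of $F$, and assume only that

$$W(F)=\mathcal W(m(F))\ge c_1|F|^p-c_3,\qquad\mathcal W\ge0\text{ convex and lower semicontinuous}, \tag{3.6}$$

with $c_1>0$. Let $\Omega$ be connected and polyhedral, let $\Gamma\subset\partial\Omega$ be a nonempty union of closed boundary faces, and let $y_D\in W^{1,p}$. The limit problem is to minimize

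$$J_0(y):=\begin{cases}J(y)&\text{if }y=y_D\text{ on }\Gamma\text{ and (1.1) holds},\\+\infty&\text{otherwise.}\end{cases}$$

Take shape regular triangulations of mesh size at most $h$ which resolve $\Gamma$. Let $Y_h$ consist of the continuous piecewise affine maps that agree with $y_D$ at the nodes in $\Gamma$. Let $\Pi_H$ denote averaging over the simplices of a coarser, shape regular and quasi-uniform triangulation of size $H\ge h$.

The functions

$$\mathcal W_\kappa(\xi):=\inf_\eta\{\mathcal W(\eta)+\kappa|\xi-\eta|\}$$

are convex and $\kappa$-Lipschitz, and they increase to $\mathcal W$ as $\kappa\to\infty$. For $y\in Y_h$, define

$$E_h(y):=\int_\Omega\max\big\{\mathcal W_\kappa\big(\Pi_Hm(\nabla y)\big),\ c_1\Pi_H|\nabla y|^p-c_3\big\}\,dx,$$

$$J_h(y):=E_h(y)+\int_\Omega f_1(x,y)\,dx+\int_{\partial\Omega}f_2(x,y)\,d\mathcal H^{d-1}+\lambda\,[S_\delta(y)]^+ .$$

We set $J_h:=\infty$ outside $Y_h$. The value $\lambda=\infty$ is allowed and stands for the constraint $S_\delta(y)\le0$.

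With $\alpha:=1-d/p$, we require that as $h\to0$,

$$H,\delta\to0,\qquad\kappa,\lambda\to\infty,\qquad\kappa\,(h/H)^\alpha\to0,\qquad h^{2\alpha}\delta^{-d-1}\to0. \tag{3.7}$$

For instance, one may take $H\sim h^{1/2}$, $\kappa=h^{-\alpha/4}$ and $\delta=h^{\alpha/(d+1)}$. There is no upper restriction on $\lambda$.

**Theorem 12** (Convergence of the discrete problems). *Assume (3.6) and (3.7), and let $h\to0$ along a sequence.*

(i) *Sequences with $\sup_hJ_h(y_h)<\infty$ are bounded in $W^{1,p}$. If $y_h\rightharpoonup y$ in $W^{1,p}$, then $\liminf J_h(y_h)\ge J_0(y)$.*

(ii) *If $J_0(y)<\infty$, then its nodal interpolants $y_h\in Y_h$ converge to $y$ strongly in $W^{1,p}$, satisfy $S_\delta(y_h)<0$ for small $h$, and $J_h(y_h)\to J_0(y)$.*

(iii) *If $J_0\not\equiv\infty$, then $J_h$ has minimizers for small $h$, and $\min J_h\to\min J_0$. Every sequence of minimizers has a subsequence converging uniformly, and weakly in $W^{1,p}$, to a minimizer of $J_0$.*

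**Proof.** **(i) Lower bound.** We have $E_h(y_h)\ge c_1\|\nabla y_h\|_{L^p}^p-c_3|\Omega|$. The loads grow at most linearly, and the boundary condition gives $\|y_h\|_{L^\infty}\le C(1+\|\nabla y_h\|_{L^p})$. This proves boundedness.

Let $y_h\rightharpoonup y$. We may assume that $J_h(y_h)$ is bounded. The convergence is uniform, so $y=y_D$ on $\Gamma$ and the load terms converge.

The minors converge weakly in $L^{p/d}$ [2]. So do their averages $\Pi_Hm(\nabla y_h)$, because $\Pi_H$ is symmetric and converges strongly to the identity on the dual space. For each fixed $\kappa_0$, convexity gives

$$\liminf E_h(y_h)\ge\int_\Omega\mathcal W_{\kappa_0}(m(\nabla y))\,dx.$$

By monotone convergence, $\liminf E_h(y_h)\ge E(y)$. In particular, $\det\nabla y>0$ a.e.

Since $\lambda\to\infty$, we have $[S_\delta(y_h)]^+\to0$. For each fixed $\delta_0>0$, Theorem 1(i) and (ii) yield

$$S_{\delta_0}(y)=\lim S_{\delta_0}(y_h)\le\limsup S_\delta(y_h)\le0.$$

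Letting $\delta_0\to0$ gives $S(y)=0$, which is (1.1).

**(ii) Recovery sequence.** Since $p>d$, nodal interpolation satisfies $y_h\to y$ in $W^{1,p}$ and $\|y_h-y\|_{L^p}\le Ch\|\nabla y\|_{L^p}$ [7, Ch. 4]. Therefore the functions

$$b_h:=1+|\nabla y|+|\nabla y_h|+h^{-1}|y_h-y|$$

are bounded in $L^p$. Constants in this step may depend on $y$.

Let $A$ be either $\Omega$ or a coarse simplex, and let $A^h:=\{x\in A\mid\operatorname{dist}(x,\partial A)<h\}$. On $A$, define

$$\tilde y:=y+\big(1-h^{-1}\operatorname{dist}(\cdot,\partial A)\big)^+(y_h-y).$$

Then $\tilde y=y_h$ on $\partial A$, $\tilde y=y$ on $A\setminus A^h$, and $|\nabla\tilde y|\le b_h$.

*The elastic energy.* Integrals of minors depend only on boundary values. For a coarse simplex $A$, we can thus replace $y_h$ by $\tilde y$ and obtain

$$\Big|\int_A\big(m(\nabla y_h)-m(\nabla y)\big)\,dx\Big|\le C\int_{A^h}b_h^d\,dx.$$

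The sets $A^h$ have total measure at most $Ch/H$. Summation and Hölder's inequality give

$$\big\|\Pi_H\big(m(\nabla y_h)-m(\nabla y)\big)\big\|_{L^1}\le C(h/H)^\alpha .$$

By Jensen's inequality and (3.6), both $\mathcal W_\kappa(\Pi_Hm(\nabla y))$ and $c_1\Pi_H|\nabla y|^p-c_3$ are at most $\Pi_HW(\nabla y)$. Consequently,

$$E_h(y_h)\le E(y)+C\kappa(h/H)^\alpha+c_1\big\||\nabla y_h|^p-|\nabla y|^p\big\|_{L^1}=E(y)+o(1).$$

*The surface term.* Now take $A=\Omega$. By Theorem 1(i), $w_{y_h}=w_{\tilde y}$. The maps $\tilde y$ and $y$ differ only on $\Omega^h$, so by (2.1), $\omega:=w_{y_h}-w_y$ satisfies

$$\|\omega\|_{L^1}\le\int_{\Omega^h}\big(|\det\nabla\tilde y|+|\det\nabla y|\big)\,dx\le Ch^\alpha .$$

Since $0\le G_\delta*w_y\le1$, formula (2.3) and Theorem 1(iv) give

$$\begin{aligned}S_\delta(y_h)&=S_\delta(y)+\int\omega\,(2G_\delta*w_y-1)\,dz+\int\omega\,(G_\delta*\omega)\,dz\\&\le-c_y\delta+Ch^\alpha+C\delta^{-d}h^{2\alpha}.\end{aligned}$$

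By (3.7), the last two terms are $o(\delta)$. Hence $S_\delta(y_h)<0$ for small $h$, and $\limsup J_h(y_h)\le J_0(y)$. Part (i) gives the reverse inequality.

**(iii) Minimizers.** The functional $J_h$ is lower semicontinuous and coercive on the finite dimensional set $Y_h$. By (ii), it is finite somewhere for small $h$, so minimizers exist, and $\limsup\min J_h\le\inf J_0$. Part (i) and the compact embedding into $C(\overline\Omega;\mathbb R^d)$ give the remaining assertions. ∎

### 3.4. Remarks on the results

**Remark 13** (Locking constraints). The conditions

$$|F|\le L,\qquad l\,|\operatorname{cof}F|\le\det F,\qquad\det F\ge l^d$$

are convex in the minors. They say that $\det F>0$ and that all singular values of $F$ lie in $[l,L]$. For $l\le1\le L$, Theorem 12 therefore covers linear elasticity under this pointwise bi-Lipschitz constraint, in every dimension. It bypasses the question in [16] about conforming elements for bi-Lipschitz maps, but does not answer it.

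**Remark 14** (Limitations). Theorem 12 allows Dirichlet conditions, whereas Theorem 10 does not, because $\Psi_t$ moves the whole boundary. We have not proved exactness with a clamped boundary part, or without (3.1).

The discrete minimizers of Theorem 12 need not be injective, and integrals are assumed to be evaluated exactly. Finally, for weakly coercive energies, (1.1) itself allows two parts of the body to cross where both are pinched [1]. Our method reproduces (1.1), including this feature.

## 4. Formulas for an implementation

Let $y$ be piecewise affine. For a boundary face $T$ with barycenter $x_T$, let $a_T:=\int_T\nu_y\,d\mathcal H^{d-1}$ be the oriented area vector of $y(T)$. Then

$$S_\delta(y)=\sum_{T,T'}(a_T\cdot a_{T'})\,\overline K_{T,T'}-\frac1d\sum_Ta_T\cdot y(x_T),$$

where $\overline K_{T,T'}$ is the mean of $K_\delta(y(x)-y(\tilde x))$ over $T\times T'$. This is a smooth function of the boundary nodes. On quasi-uniform meshes, it involves $O(h^{-2(d-1)})$ pairs of faces, as does the penalty of [16]. In contrast to that penalty, it requires the whole boundary.

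**The contact force.** For Lipschitz $y$ and $v$, the derivative of $\int_\Omega\varphi(y)\det\nabla y\,dx$ in the direction $v$ is $\int_{\partial\Omega}\varphi(y)\,v\cdot\nu_y\,d\mathcal H^{d-1}$. Thus (2.5) and (2.4) give

$$DS_\delta(y)[v]=\int_{\partial\Omega}\big(2u(y)-1\big)\,v\cdot\nu_y\,d\mathcal H^{d-1},$$

where

$$u(z):=(G_\delta*w_y)(z)=-\int_{\partial\Omega}\nabla K_\delta(y(\tilde x)-z)\cdot\nu_y(\tilde x)\,d\mathcal H^{d-1}.$$

The penalty therefore acts normally to the deformed surface and introduces no friction.

**Absence of tangled critical points.** A change of variables in (2.3) shows that $S_\delta(\tau y)=\tau^dS_{\delta/\tau}(y)$ for $\tau>0$. By (2.6),

$$DS_\delta(y)[y]>d\,S_\delta(y)\qquad\text{whenever }w_y\ne0.$$

So, in the absence of boundary conditions, $S_\delta$ has no critical point with $S_\delta>0$, on any mesh.

**Example 15** (A test case). Let $\Omega\subset\mathbb R^3$ consist of two unit balls, and let $y$ translate them so that their centers are at distance $a\le2$. The self-interaction of each sphere in (1.2) is $4\pi/3$ and cancels its volume. By Theorem 1, what remains is twice the volume of the common lens:

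$$S(y)=\frac\pi6\,(4+a)(2-a)^2 .$$

## References

[1] S. Almi, S. Krömer, A. Molchanova, *A new example for the Lavrentiev phenomenon in nonlinear elasticity*, arXiv:2309.08288.

[2] J. M. Ball, *Convexity conditions and existence theorems in nonlinear elasticity*, Arch. Ration. Mech. Anal. 63 (1977).

[3] J. M. Ball, *Global invertibility of Sobolev functions and the interpenetration of matter*, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

[4] J. M. Ball, *Some open problems in elasticity*, in: Geometry, Mechanics, and Dynamics, Springer, 2002.

[5] J. M. Ball, G. Knowles, *A numerical method for detecting singular minimizers*, Numer. Math. 51 (1987).

[6] T. F. Banchoff, W. F. Pohl, *A generalization of the isoperimetric inequality*, J. Differential Geom. 6 (1971).

[7] S. C. Brenner, L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, 2008.

[8] P. G. Ciarlet, J. Nečas, *Injectivity and self-contact in nonlinear elasticity*, Arch. Ration. Mech. Anal. 97 (1987).

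[9] F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.

[10] M. Foss, W. J. Hrusa, V. J. Mizel, *The Lavrentiev gap phenomenon in nonlinear elasticity*, Arch. Ration. Mech. Anal. 167 (2003).

[11] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[12] C. Kane, E. A. Repetto, M. Ortiz, J. E. Marsden, *Finite element analysis of nonsmooth contact*, Comput. Methods Appl. Mech. Engrg. 180 (1999).

[13] S. Krömer, *Global invertibility for orientation-preserving Sobolev maps via invertibility on or near the boundary*, Arch. Ration. Mech. Anal. 238 (2020).

[14] S. Krömer, P. Reiter, *Nonlinear elasticity with vanishing nonlocal self-repulsion*, arXiv:2206.09594.

[15] S. Krömer, J. Valdman, *Global injectivity in second-gradient nonlinear elasticity and its approximation with penalty terms*, arXiv:1811.12049.

[16] S. Krömer, J. Valdman, *Surface penalization of self-interpenetration in linear and nonlinear elasticity*, arXiv:2302.06268.

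[17] Z. Li, *A numerical method for computing singular minimizers*, Numer. Math. 71 (1995).

[18] M. Marcus, V. J. Mizel, *Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems*, Bull. Amer. Math. Soc. 79 (1973).

[19] A. Mielke, T. Roubíček, *Rate-independent elastoplasticity at finite strains and its numerical approximation*, Math. Models Methods Appl. Sci. 26 (2016).

[20] OpenAI, *Strong diffeomorphic approximation in three dimensions for $p>2$*, preprint, 2026, github.com/openai/math.

[21] A. Z. Palmer, T. J. Healey, *Injectivity and self-contact in second-gradient nonlinear elasticity*, Calc. Var. Partial Differential Equations 56 (2017).

[22] M. Vaillant, J. Glaunès, *Surface matching via currents*, in: Information Processing in Medical Imaging, Springer, 2005.
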